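\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\mo}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title{The exact order in the Carlson-type zero-density theorem for the Beurling $\zeta$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Révész proved a Carlson-type density theorem for all Beurling systems whose integers satisfy Axiom A, $\N(x)=\kappa x+O(x^\theta)$. Its strongest published form, due to Broucke, is $N(\si,T)\ll T^{a}\log^9T$ with $a=4(1-\si)/(3-2\si-\theta)$.

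We determine the true order, including the logarithmic factor. For every $\si\in(\frac{1+\theta}2,1)$ we prove $N(\si,T)\ll T^a(\log T)^{2a-2}$, where the power of the logarithm is negative. A uniform version holds up to $\si=1$ and contains a log-free density theorem. Conversely, for every $\theta\in(0,1)$ and every such $\si$ we construct a discrete Beurling system which attains the bound, up to a constant factor, for arbitrarily large $T$.
\end{abstract}

\section{Introduction}

\subsection{Beurling's generalized integers and primes}

An arithmetical semigroup $\G$ is a commutative monoid freely generated by countably many \emph{primes}. It carries a multiplicative norm such that $|p|>1$ for all primes and $\N(x):=\#\{g\in\G:|g|\le x\}$ is always finite; see \cite{Knopf}. We denote an element and its norm by the same letter. Sums, divisibility and the Möbius function $\mu$ refer to the elements of $\G$.

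\begin{definition}
$\G$ satisfies \emph{Axiom A} with the constants $\kappa,A>0$ and $0<\theta<1$ if $|\N(x)-\kappa(x-1)|\le Ax^\theta$ for all $x\ge1$.
\end{definition}

In this case $\zeta(s):=\sum_{n\in\G}n^{-s}$ continues to $\Re s>\theta$, with a simple pole at $1$ as its only singularity. Let $N(\si,T)$ count, with multiplicity, its zeros $\rho$ with $\Re\rho\ge\si$ and $|\Im\rho|\le T$. It is known \cite[Section 2.3]{Rev} that
\begin{equation}\label{trivial}
N\left(\tfrac{1+\theta}2,T\right)\ll T\log T\qquad(T\ge2).
\end{equation}

\subsection{Carlson-type density estimates for the Beurling $\zeta$ function}

The first density theorem in this setting \cite{Rev-D} required integer norms and a Ramanujan-type condition. Révész then removed both hypotheses.

\begin{othm}[Révész \cite{Rev}]
Under Axiom A, for $\frac{1+\theta}2<\si<1$ and $T\ge T_0(A,\kappa,\theta,\si)$,
$$N(\si,T)\le1000\frac{(A+\kappa)^4}{(1-\theta)^3(1-\si)^4}\,T^{\frac{12}{1-\theta}(1-\si)}\log^5T.$$
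\end{othm}

Independently, Broucke and Debruyne \cite{BD} obtained an estimate with $4+\ve$ in place of $12$. To state the best published bound, put
$$a(\si):=\frac{4(1-\si)}{3-2\si-\theta}.$$

\begin{othm}[Broucke \cite{Br}]\label{th:B}
Under Axiom A, $N(\si,T)\ll T^{a(\si)}\log^9T$ uniformly for $\frac{1+\theta}2\le\si\le1$ and $T\ge2$.
\end{othm}

Smaller exponents are known under extra assumptions \cite{Br,PR}. In the other direction, for $\theta>1/2$ the construction of Diamond, Montgomery and Vorhauer \cite{DMV} gives $T^{(1-\ve)(1-\si)/(1-\theta)}$ zeros (see also \cite{BD}), and Broucke \cite{Br} showed that the range $\si>\frac{1+\theta}2$ cannot be enlarged. The question of the optimal estimate is raised in \cite{Br}. We answer it up to a constant factor.

\begin{theorem}\label{th:upper}
Under Axiom A, for all $\frac{1+\theta}2<\si\le1$ and $T\ge2$,
\begin{equation}\label{main}
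N(\si,T)\le\frac{C(A,\kappa,\theta)}{(2\si-1-\theta)^5}\cdot\frac{T^{a(\si)}}{\bigl(1+(1-\si)\log T\bigr)^{2-2a(\si)}},
\end{equation}
where $C(A,\kappa,\theta)$ is effectively computable.
\end{theorem}

Note that $a(\si)<1$ here. Together with \eqref{trivial}, this improves Theorem \ref{th:B} throughout its range, and for fixed $\si$ it saves the factor $(\log T)^{11-2a(\si)}$. Using \eqref{trivial} for $\si\le\frac{2+\theta}3$, we also get an estimate of Linnik's type.

\begin{corollary}\label{cor}
Under Axiom A, $N(\si,T)\ll T^{\frac4{1-\theta}(1-\si)}$ uniformly for $\frac{1+\theta}2\le\si\le1$ and $T\ge2$.
\end{corollary}

Neither the power of $T$ nor the power of $\log T$ in \eqref{main} can be lowered.

\begin{theorem}\label{th:lower}
Let $0<\theta<1$ and $\frac{1+\theta}2<\si<1$. There is an arithmetical semigroup satisfying Axiom A with this $\theta$ for which
$$0<\limsup_{T\to\infty}\frac{N(\si,T)}{T^{a(\si)}(\log T)^{2a(\si)-2}}<\infty.$$
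\end{theorem}

\subsection{The methods and their origins}

For Theorem \ref{th:upper} we mollify $\zeta$ by short sieve weights, as in the log-free method of Selberg (see Jutila \cite{Jut}), and handle the weights by a Fourier integral as in \cite{GT}. We insert a sieve into the mean value theorem of \cite{BD}, in the spirit of Gallagher \cite{Gal}, and use the familiar device of raising short sums to powers. The mean square of the tail of $\zeta$ plays the role that the theorem of Broucke and Hilberdink \cite{BH} has in \cite{Br}. The negative power of $\log T$ comes from a fourth moment, in which the sieve saves a logarithm three times.

For Theorem \ref{th:lower} we make this fourth moment as large as possible. Extra primes are placed along a periodically repeated set of Sidon type, modelled on that of Erdős and Turán \cite{ET}. The use of progressions of frequencies to produce many large values goes back to Bourgain \cite{Bou}. Random Beurling primes were introduced in \cite{DMV} and refined in \cite{BV}; those procedures approximate with square-root precision. To reach every $\theta>0$, without losing logarithms, we let the intensity of the random primes depend on the primes already chosen.

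\section{Lemmata on Beurling integers}\label{sec:lemmata}

In this section and the next we assume Axiom A. Implied constants are effective and depend only on $\theta$, on upper bounds for $A,\kappa,1/\kappa$, and on a fixed cutoff function. Every prime is at least $2^{1/\N(2)}$, and $\sum_{n\le x}1/n\asymp\log2x$ for $x\ge1$.

\subsection{Sums of multiplicative functions}

\begin{lemma}\label{l:sieve}
Let $0\le u(p)\le1$ and $u(n):=\prod_{p|n}u(p)$. If $1\le x^\theta\le H\le x$, then
$$\sum_{x\le n\le x+H}u(n)\ll\frac H{\log(2Hx^{-\theta})}\exp\Bigl(\sum_{p\le x^{1/3}}\frac{u(p)}p\Bigr).$$
\end{lemma}

\begin{proof}
Put $R:=(Hx^{-\theta})^{1/3}$. For $d\le R^2$ the interval contains $\kappa H/d+O(x^\theta)$ multiples of $d$. Selberg's sieve needs only this and unique factorization. So for any set $\mathcal S$ of primes, at most $\kappa H/G+O(R^2x^\theta)$ elements of the interval have no prime factor in $\mathcal S$, where
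$$G:=\sum_{\substack{n\le R\\ p|n\Rightarrow p\in\mathcal S}}\frac1n\gg\log(2R)\prod_{p\le R,\ p\notin\mathcal S}\Bigl(1-\frac1p\Bigr).$$
Now put each prime into $\mathcal S$ independently with probability $1-u(p)$. Then $n$ survives with probability $u(n)$, and the reciprocal of the last product has expectation $\prod_{p\le R}(1+u(p)/(p-1))$. As $R^2x^\theta=H/R$, the lemma follows.
\end{proof}

The case $H=x$, $u(p)=1_{p>x^{1/3}}$ gives Chebyshev's bound $\sum_{p\le x}\log p\ll x$. The identity $\sum_{n\le x}\log n=\sum_{p^k\le x}\N(x/p^k)\log p$ then gives Mertens' formulas
\begin{equation}\label{mertens}
\sum_{p\le x}\frac{\log p}p=\log x+O(1),\qquad\sum_{p\le x}\frac1p=\log\log3x+O(1).
\end{equation}
The next lemma and its proof are classical.

\begin{lemma}\label{l:mult}
If $f$ is multiplicative and $0\le f(p^k)\le(k+1)^B$, then
$$\sum_{n\le x}f(n)\ll_B\frac x{\log2x}\exp\Bigl(\sum_{p\le x}\frac{f(p)}p\Bigr).$$
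\end{lemma}

\begin{proof}
By Chebyshev's bound, $\sum_{p^k\le y}f(p^k)\log p^k\ll_By$. Since $\log2x\le\log n+2x/n$,
$$\log2x\sum_{n\le x}f(n)\le\sum_{m\le x}f(m)\sum_{p^k\le x/m}f(p^k)\log p^k+2x\sum_{n\le x}\frac{f(n)}n\ll_Bx\sum_{n\le x}\frac{f(n)}n.$$
Bound the last sum by its Euler product.
\end{proof}

Let $\chi$ be smooth and compactly supported on $[0,\infty)$. Fourier inversion, applied to a smooth extension of $e^v\chi(v)$, gives a rapidly decreasing function $\tilde\chi$ such that for $r\ge1$
\begin{equation}\label{fourier}
\chi\Bigl(\frac{\log n}r\Bigr)=\int_{\mathbb R}\tilde\chi(\xi)n^{-w}\,d\xi,\qquad w:=\frac{1+i\xi}r.
\end{equation}
Put $u_\xi(p):=\min(1,|w|\log p)$. Using \eqref{mertens} on either side of $\log p=1/|w|$, we have
\begin{equation}\label{uxi}
|1-p^{-w}|\le2u_\xi(p),\qquad\sum_{p\le e^r}\frac{u_\xi(p)}p\le\log(1+|\xi|)+O(1).
\end{equation}

\begin{lemma}\label{l:mobius}
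For $r\ge1$ and $y\ge e^r$ we have $\sum_{l\le y}\bigl|\sum_{n|l}\mu(l/n)\chi(\frac{\log n}r)\bigr|\ll y/r$.
\end{lemma}

\begin{proof}
The function $f(l):=|\sum_{n|l}\mu(l/n)n^{-w}|$ is multiplicative, with $f(p^k)\le|1-p^{-w}|\le1+p^{-1/r}$. By \eqref{uxi} and \eqref{mertens},
$$\sum_{p\le y}\frac{f(p)}p\le2\log(1+|\xi|)+\log\frac{\log y}r+O(1).$$
Apply Lemma \ref{l:mult} and integrate against $|\tilde\chi|$.
\end{proof}

\subsection{Mean value estimates}

Given $T\ge2$ and $\frac{1+\theta}2<\alpha<1$, we write
$$\tau:=T^{\frac1{1-\theta}},\qquad\eta:=1-\alpha,\qquad\|D\|_k^k:=\int_{\mathbb R}|D(\alpha+it)|^k\frac{dt}{1+t^2/T^2}.$$

\begin{lemma}\label{l:mv}
Let $D(s)=\sum_{n\le x}b_nn^{-s}$. Let $u>0$ be as in Lemma \ref{l:sieve}, and put $U:=\exp\sum_{p\le x}u(p)/p$. Then
\begin{align}
\|D\|_2^2&\ll\sum_n|b_n|^2n^{-2\alpha}(Tn^\theta+n),\label{mv1}\\
\|D\|_2^2&\ll\sum_n\frac{|b_n|^2}{u(n)}n^{-2\alpha}\Bigl(Tn^\theta+\frac{Un}{\log(2+n/\tau)}\Bigr).\label{mv2}
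\end{align}
\end{lemma}

\begin{proof}
Write $m\sim n$ for $|\log(m/n)|\le1/T$. Majorize the indicator of each interval $[jT,(j+1)T]$ by a Fejér kernel and sum over $j$. Together with $2vv'\le v^2+v'^2$ this gives
$$\|D\|_2^2\ll T\sum_{m\sim n}\frac{|b_mb_n|}{(mn)^\alpha}\le\sum_n\frac{|b_n|^2}{u(n)}n^{-2\alpha}\,T\sum_{m\sim n}u(m).$$
By Axiom A the inner sum is $\ll n^\theta+n/T$. With $u=1$ this proves \eqref{mv1}, and it also suffices for the terms $n\le2\tau$ of \eqref{mv2}. For $n>2\tau$ apply Lemma \ref{l:sieve} to $O(1)$ intervals $[y,y+y/T]$ with $y\asymp n$.
\end{proof}

\begin{lemma}\label{l:tail}
Suppose that $R(x):=\sum_{n\le x}b_n-\kappa'x$ satisfies $|R(x)|\le A'x^\theta$ for $x\ge Z\ge1$. Then the continuation $D$ of $\sum_{n>Z}b_nn^{-s}$ satisfies
$$\|D\|_2^2\ll Z^{2\eta}\bigl(|\kappa'|^2/\eta+A'^2(\tau/Z)^{2-2\theta}\bigr).$$
\end{lemma}

\begin{proof}
We have $D(s)=\kappa'Z^{1-s}/(s-1)+s\int_Z^\infty(R(x)-R(Z))x^{-s-1}dx$. Integrate the first term directly. For the second use $|s|^2\le T^2(1+t^2/T^2)$ and Plancherel's theorem.
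\end{proof}

\section{Proof of the density estimate of Theorem \ref{th:upper}}

Put $L:=\log\tau$. By \eqref{trivial} we may assume that $T$ is large and that $\si\ge\frac{1+\theta}2+200/L$. Set
$$\alpha:=\si-\frac{100}L,\qquad\la:=\eta L\ge100,\qquad\de:=2\alpha-1-\theta,\qquad\de':=\frac\de{1-\theta}.$$
Define $X_0$ by $X_0^{1-\theta+2\eta}=T\la^2$, and let
$$K:=TX_0^{-\de}=X_0^{4\eta}\la^{-2}=T^{a(\alpha)}\la^{2a(\alpha)-2}.$$
Since $a(\alpha)=a(\si)+O(1/L)$ and $2\de\ge2\si-1-\theta$, it suffices to prove $N(\si,T)\ll\de^{-5}K$.

The remaining parameters are
$$z:=\tau^{1/200},\quad X:=X_0e^{1/\eta},\quad Y:=\tau^{1+\de'/4},\quad Z:=\begin{cases}\tau z^3&\text{if }\de'\ge1/10,\\ \tau z^{-2}&\text{if }\de'<1/10.\end{cases}$$
From $\la^2\le\tau^{2\eta}$ we get $X_0\le\tau$, so $X\le\tau^{1.01}$. Also $1-\theta+2\eta=(1-\theta)(2-\de')$. Hence $X_0^2\ge\tau^{1+\de'/2}$, and $X\le\tau^{0.55}$ when $\de'<1/10$. Thus always $z<X<Z\le Y$, and
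\begin{equation}\label{Ybound}
\la Y^{2\eta}\le K\la^3e^{-\la\de'/2}\ll\de^{-3}K.
\end{equation}
Finally $\log(X/\tau)\ge L/\la-2\la/(1-\theta)$. This implies $\log(2+X/\tau)\gg L/\la^2$ if $L/\la^2$ is large, and otherwise that bound is trivial. Therefore
\begin{equation}\label{logbound}
\frac1{\log(2+n/\tau)}\ll\frac{\la^2}L\quad(n>X),\qquad\frac1{\log(2+n/\tau)}\ll\frac1{\de L}\quad(n>Y).
\end{equation}

\subsection{The zero detecting method}

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$M(s):=\sum_d\mu(d)\chi\Bigl(\frac{\log d}{\log z}\Bigr)d^{-s},\qquad F(s):=\zeta(s)M(s)=1+\sum_{n>z}a_nn^{-s}.$$
Each zero of $\zeta$ is a zero, of at least the same order, of $G:=1-(1-F)^{404}$. In $\Re s\ge\alpha$ the function $G$ has polynomial growth, and its only possible pole is at $1$, of order at most $404$. The Poisson--Jensen inequality for this half-plane at $s_0:=\alpha+T$ gives
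$$\sum_{\substack{\zeta(\rho)=0\\ \Re\rho>\alpha}}\log\Bigl|\frac{s_0-2\alpha+\bar\rho}{s_0-\rho}\Bigr|\le\frac1{\pi T}\int_{\mathbb R}\frac{\log|G(\alpha+it)|}{1+t^2/T^2}dt-\log|G(s_0)|+404\log\frac{T+\eta}{T-\eta}.$$
All terms on the left are positive, and each zero counted by $N(\si,T)$ contributes $\gg1/(LT)$. As $G(s_0)=1+O(2^{-T})$, we obtain
\begin{equation}\label{detect}
N(\si,T)\ll\la+L\int_{\mathbb R}\log\bigl(1+|F(\alpha+it)-1|^{404}\bigr)\frac{dt}{1+t^2/T^2}.
\end{equation}

Split $F-1=D_0+D_1+\dots+D_{202}$. Here $D_0$ is the continuation of the part $n>Z$, and $D_1$ is the part $X<n\le Z$. For $k\ge2$, $D_k$ is the part $\max(z,X^{1/k})<n\le X^{1/(k-1)}$. This exhausts the series because $X^{1/202}\le z$.

\subsection{The terms with $n\le Z$}

\begin{lemma}\label{l:Dk}
For $1\le k\le202$ we have $\|D_k\|_{2k}^{2k}\ll\de^{-3}K/L$.
\end{lemma}

\begin{proof}
By \eqref{fourier} with $r=\log z$,
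\begin{equation}\label{an}
a_n=\int_{\mathbb R}\tilde\chi(\xi)\prod_{p|n}(1-p^{-w})\,d\xi.
\end{equation}
By Minkowski's inequality we may replace $a_n$ by $\prod_{p|n}(1-p^{-w})$ for a fixed $\xi$, provided that we lose only a factor $(1+|\xi|)^{O(1)}$. We suppress such factors, and write $u=u_\xi$.

Let $D_k^k=\sum b_nn^{-s}$; this sum is supported on $X<n\le\tau^3$. Let $d_k$ be the $k$-fold divisor function, and put $W(n):=d_k(n)\prod_{p|n}4u(p)$. If $n=n_1\cdots n_k$, then $d_k(n)\le\prod d_k(n_i)$ and $u(n)\ge\prod u(n_i)$. So Cauchy's inequality and \eqref{uxi} give
$$\frac{|b_n|^2}{u(n)}\le B_n:=\sum_{n_1\cdots n_k=n}W(n_1)\cdots W(n_k),$$
with all $n_i$ in the range of $D_k$. By \eqref{uxi} and \eqref{mertens}, $\sum_{p\le\tau^3}u(p)/p\le\log(1+|\xi|)+O(1)$. Hence Lemma \ref{l:mult}, applied to $W$ and to its $k$-th convolution power, gives
\begin{equation}\label{Wmean}
\sum_{n\le x}W(n)+\sum_{n\le x}B_n\ll x/L\qquad(z\le x\le\tau^3).
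\end{equation}
From \eqref{mv2} and \eqref{logbound},
$$\|D_k\|_{2k}^{2k}\ll T\sum_{n>X}B_nn^{-1-\de}+\frac{\la^2}L\sum_{n\le Y}B_nn^{2\eta-1}+\frac1{\de L}\sum_{n>Y}B_nn^{2\eta-1}.$$
By \eqref{Wmean} and partial summation, the first term is $\ll TX^{-\de}/(\de L)\le K/(\de L)$. The second is $\ll\la Y^{2\eta}/L$, which is acceptable by \eqref{Ybound}. The third vanishes for $k=1$, and for $k\ge2$ it is at most
$$\frac1{\de L}\Bigl(\sum_{z<n\le X^{1/(k-1)}}W(n)n^{2\eta-1}\Bigr)^k\ll\frac1{\de L}\Bigl(\frac{X^{2\eta/(k-1)}}\la\Bigr)^k\le\frac{X^{4\eta}}{\de L\la^2}=\frac{e^4K}{\de L}.\qedhere$$
\end{proof}

\subsection{The terms with $n>Z$}

\begin{lemma}\label{l:D0}
We can write $D_0=D'+D''$ with $\|D'\|_2^2+\|D''\|_{4/3}^{4/3}\ll\de^{-5}K/L$.
\end{lemma}

\begin{proof}
Let first $\de'\ge1/10$. Axiom A gives $\sum_{n\le x}a_n=\kappa M(1)x+O(z^{2-2\theta}x^\theta)$ for $x\ge Z$. By \eqref{an} and \eqref{Wmean} we have $\sum_{n\le Z}|a_n|\ll Z/L$, so taking $x=Z$ shows that $M(1)\ll1/L$. Lemma \ref{l:tail} now yields $\|D_0\|_2^2\ll Y^{2\eta}/L$. By \eqref{Ybound} we may take $D''=0$.

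Let now $\de'<1/10$, so that $\eta\asymp1$. With $\zeta_Z(s):=\sum_{n\le Z}n^{-s}$ put $D'':=M(\zeta-\zeta_Z)$. Then $D'$ is a sum over $Z<n\le\tau$ with coefficients bounded by $d_2(n)$. Use \eqref{mv1}, the bound $\sum_{n\le\tau}d_2(n)^2/n\ll L^4$, and Lemma \ref{l:tail} for the part of $\zeta$ beyond $\tau$. We get
$$\|D'\|_2^2\ll TZ^{-\de}L^4,\qquad\|M\|_4^4\ll TL^4,\qquad\|\zeta-\zeta_Z\|_2^2\ll TZ^{-\de}L.$$
By Hölder's inequality, $\|D''\|_{4/3}^{4/3}\ll TZ^{-2\de/3}L^2$. Since $Z^{2/3}\ge X\tau^{1/10}$, both required quantities are $\ll KL^4e^{-\de L/10}\ll\de^{-5}K/L$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:upper}}

For a bounded number of complex numbers $v_j$ and exponents $1\le k_j\le404$ we have
$$\log\Bigl(1+\Bigl|\sum v_j\Bigr|^{404}\Bigr)\ll\sum\log(1+|v_j|^{404})\ll\sum|v_j|^{k_j}.$$
Insert this in \eqref{detect}. Lemmas \ref{l:Dk} and \ref{l:D0} give $N(\si,T)\ll\la+\de^{-5}K$, and $\la\ll\de^{-3}K$ by \eqref{Ybound}. \qed

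\section{Proof of the sharpness result of Theorem \ref{th:lower}}

In view of Theorem \ref{th:upper}, only the positivity of the upper limit remains to be proved. The notation of the previous section is now dropped.

All measures live on $[1,\infty)$ and are locally finite. Products, $\exp$ and $\log$ of measures refer to multiplicative convolution, and $\de_x$ is the unit mass at $x$. An absolutely continuous measure $\alpha$ is identified with its density $\alpha(x)$. We put
$$\hat\alpha(s):=\int x^{-s}d\alpha,\qquad\|\alpha\|_1:=\int\frac{|d\alpha|}x,\qquad\|\alpha\|_\infty:=\operatorname{ess\,sup}|\alpha(x)|.$$
Then $\|\alpha\alpha'\|_1\le\|\alpha\|_1\|\alpha'\|_1$ and $\|\alpha\alpha'\|_\infty\le\|\alpha\|_1\|\alpha'\|_\infty$. The same holds \emph{with weight $x^\rho$}, that is, after multiplying every measure by the function $x^\rho$.

Put $\eta:=1-\si$, so that $2\eta<1-\theta$, and
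$$\beta:=(1-\theta)^{-1/3},\qquad C:=32/\eta,\qquad\gamma:=\min(\theta,\eta)^2/250.$$
Fix an even integer $\ell\ge10/\gamma$ and a smooth probability density $\varphi$ supported in $[1,2]$. Fix also a smooth nonincreasing $\chi$, equal to $1$ on $[0,\beta^2]$ and to $0$ on $[\beta^3,\infty)$. Then choose, in this order, a large integer $x_0$, a small $c>0$, and integers $X_1<X_2<\cdots$, each sufficiently large in terms of all earlier choices.

Unless stated otherwise, implied constants depend only on $\theta$ and $\si$. The letter $\ve$ denotes positive quantities, not always the same, which tend to $0$ as $x_0\to\infty$. For a random variable $V$ we write $\mo V:=(\EE|V|^\ell)^{1/\ell}$.

Let $\Pi_*$ and $\Pi$ be the restrictions of $\frac{1-1/x}{\log x}dx$ to $x<x_0$ and to $x\ge x_0$. Comparing Mellin transforms,
\begin{equation}\label{base}
e^{\Pi+\Pi_*}=\de_1+dx,\qquad e^{-\Pi-\Pi_*}=\de_1-dx/x.
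\end{equation}

\subsection{The periodic perturbation}

We describe stage $j$, mostly omitting the index. Put $X:=X_j$ and $L:=\log X$. Choose a prime number $q$ with $q\le(cX^\eta/(100L))^2\le2q$, and let
$$J:=q\lfloor L\rfloor,\quad M:=qJ,\quad h:=\Bigl\lceil\frac{X^{1-\theta}}{qL}\Bigr\rceil,\quad b:=\frac1{qh}\asymp LX^{\theta-1},\quad w:=\frac bJ.$$
Let $F$ be a uniformly random monic polynomial of degree $\ell$ modulo $q$, with values taken in $\{0,\dots,q-1\}$. Let $u_0,\dots,u_{q-1}$ be uniform in $\{0,\dots,\lfloor L\rfloor-1\}$. All these choices, at all stages, are independent. Put
$$g_k:=kJ+F(k)+qu_k\qquad(0\le k<q).$$
Then $g_k$ is uniform among the integers of $[kJ,(k+1)J)$, and any $\ell$ of the $g_k$ are independent. Moreover
\begin{equation}\label{sidon}
\#\{(k,k'):g_k+g_{k'}\equiv n\pmod M\}\le2\ell\qquad\text{for every }n.
\end{equation}
Indeed, the congruence leaves two possibilities for $v:=k+k'$ modulo $q$. For each of them, $F(k)+F(v-k)\equiv n\pmod q$ is an equation of degree $\ell$ in $k$, because $\ell$ is even.

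For $S\subset\{g_0,\dots,g_{q-1}\}$ let $P_S$ have density $cJ/L$ on the \emph{spikes}
$$[Xe^{wn},Xe^{w(n+1)}),\qquad n\in S+M\{0,1,\dots,h-1\},$$
and density $0$ elsewhere. The spikes lie in $[X,eX]$, and each has mass $\ll cX^\theta$. Write $\bar P=\bar P_j$ when $S$ is the full set. Then
\begin{equation}\label{Pnorms}
\|\bar P\|_1=\frac cL,\qquad\|\bar P\|_\infty\le q,\qquad\|\bar P^2\|_\infty\le\Bigl(\frac{cJ}L\Bigr)^24\ell hw\ll\frac{c^2}L,
\end{equation}
the last by \eqref{sidon}. Let $\nu:=2\Pi+\sum_j\bar P_j$. There is one spike in each block of logarithmic length $b$, and the $X_j$ grow rapidly. So for $x\ge x_0$ and intervals $I\subset[1,x]$,
\begin{equation}\label{nu}
\nu(x)\le x^{1-\theta},\quad\nu(I)\ll|I|+x^\theta,\quad\int_1^x\frac{d\nu(u)}u\le2\log\log x,\quad(\nu^2)(x)\ll\log x.
\end{equation}

Once the primes below $X$ are known, we turn $P_S$ into a perturbation of the integers. Let $r_i:=\beta^{-i}\log J$ for $0\le i\le i_*$, where $1\le r_{i_*}<\beta$. Let $\omega_0:=\de_1$. For $i\ge1$ let $\omega_i$ be the image of $\varphi(v)dv$ under $v\mapsto\exp(be^{-r_i}v)$, and let $N_i:=\sum_n\chi(\frac{\log n}{r_i})\de_n$. Only generalized integers $n\le J^{\beta^2}\le X^{1/\beta}$ occur here. Define
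\begin{equation}\label{Qdef}
Q_S:=P_S\sum_{i=1}^{i_*}(\omega_{i-1}-\omega_i)N_i=P_S\sum_n\de_n\alpha_n,\qquad\alpha_n:=\sum_{i=1}^{i_*}\chi\Bigl(\frac{\log n}{r_i}\Bigr)(\omega_{i-1}-\omega_i).
\end{equation}
The measure $\alpha_n$ has mass $0$ and is supported in $[1,\exp(2bn^{\theta-1})]$. By partial summation its total variation is at most $2$. In particular $Q_S$ has mass $0$ and is supported in $[X,X^2]$.

Put $\mu_X:=\prod_{p<X}(\de_1-\de_p)$. We call $S$ \emph{admissible} if
\begin{equation}\label{adm}
|Q_S[1,x]|\le x^\theta\ \text{ for all }x,\qquad|(Q_S\mu_X-P_S)(x)|\le\sqrt c/L\ \text{ for a.e. }x\le X^C.
\end{equation}
The empty set is admissible. Let $S_j$ be an admissible set of maximal size, ties being broken by a fixed rule. Put $P_j:=P_{S_j}$ and $Q_j:=Q_{S_j}$.

\subsection{The random primes}

Take a Poisson process of unit intensity on $[x_0,\infty)\times[0,\infty)$, independent of all the $g_k$. For each of its points $(x,y)$, call $x$ a \emph{candidate} if $y<\nu(x)$, and a \emph{prime} if $y<\la(x)$. The intensity $\la$ is defined by the following equations. Put $\varphi_n(x):=n^{-\theta}\varphi((x-n)n^{-\theta})$ and
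$$E:=e^{-\la}\prod_p(\de_1-\de_p)^{-1},\quad\tilde E:=\int_{n>1}\varphi_n\,dE(n),\quad H:=E-\tilde E,\quad U:=E^{-1}\tilde E,$$
$$\la_j:=\log\Bigl(E^{-1}\Bigl(e^\Pi H+\sum_{1\le i\le j}Q_i\Bigr)\Bigr)\quad(0\le j\le\infty),\qquad\la:=\min(\max(\la_\infty,0),\nu).$$
Since $E^{-1}H=\de_1-U$, each $\la_j$ is absolutely continuous and supported in $[x_0,\infty)$. All the series involved are locally finite.

The definition is not circular. The density $\varphi_n$ vanishes below $n+1$. The measure $Q_j$ vanishes below the integer $X_j$ and involves only primes below $X_j$. So for each integer $k$, the restriction of $\la$ to $[k,k+1)$ is determined by the spikes and by the data below $k$. In particular $\la$ is predictable, and the primes below $X_j$ are independent of the $g_k$ of stage $j$.

Let $\G$ be the semigroup generated by the primes. We have $d\N=Ee^\la$. Therefore, if $\la=\la_\infty$, then
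\begin{equation}\label{target}
d\N=e^\Pi H+\sum_jQ_j.
\end{equation}

\subsection{Cancellation in $E$ and $E^{-1}$}

In this subsection we condition on all the $g_k$, so that $\nu$ is deterministic. Let $\varpi$, $\bar\varpi$ and $\bar N$ be the counting measures of the primes, of the candidates, and of the semigroup generated by the candidates. Then $\EE\bar N=\varrho:=\exp(\nu+\nu')$, where $\nu'$ is the sum of the images of $\nu$ under $u\mapsto u^k$, $k\ge2$. By \eqref{nu}, the part of $\nu'$ coming from $u>z$ has density $\ll z^{-\theta}$. Expanding the exponential and using \eqref{nu} again,
\begin{equation}\label{rho}
\varrho^4\le\de_1+4\nu+O(x^\ve)\,dx.
\end{equation}

Let $i\le\ell$, and let $\Psi\ge0$ vanish unless all its arguments are at most $x$. With sums over the semigroup of the candidates, we claim that
\begin{equation}\label{mecke}
\EE\sum_{n_1,\dots,n_i}\Psi(n_1,\dots,n_i)\le x^\ve\,\EE\sum_{n_1,\dots,n_{i-1}}\sup_{u\ge1}\int\Psi(n_1,\dots,n_{i-1},uv)\,d\varrho(v).
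\end{equation}
Write $n_i=uv$, where $u$ is composed of the candidates dividing $n_1\cdots n_{i-1}$ and $v$ of the others. There are at most $2^{\ell\log x/\log x_0}$ possible $u\le x$. By the Mecke equation \cite[Theorem 4.4]{LP}, in a sum over tuples of distinct points of a Poisson process the remaining points may be replaced, in expectation, by an independent copy of the process. So the sum over $v$ becomes the integral, and \eqref{mecke} follows.

Put $\Theta:=\bar N^2\varrho^3$. On $[1,x]$ we have $\bar N^2\le x^\ve\bar N$. Applying \eqref{mecke} $\ell$ times and then \eqref{rho}, we get for intervals $I\subset[1,x]$
\begin{equation}\label{Theta}
\mo{\Theta(I)}\ll x^\ve\Bigl(1+|I|+\sup_{u\ge1}\nu(I/u)\Bigr)\ll x^\ve(|I|+x^\theta).
\end{equation}
All this remains true if $\nu$ and the candidates are restricted to an initial interval.

For a bounded Borel function $f$ of bounded support write
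$$B(f):=\iint f(m,n)\,dE^{-1}(m)\,dE(n).$$

\begin{lemma}\label{l:cancel}
(a) If $|f(m,n)|\le(mn)^{-\si}$, then $\mo{B(f)-f(1,1)}\ll x_0^{1/2-\si}$.

(b) If $|f|\le1$ and $f$ vanishes unless $mn\in I:=[x,x+x^\theta]$, where $x\ge1$, then $\mo{B(f)}\ll x^{\theta-2\gamma}$.
\end{lemma}

\begin{proof}
Define $B_y$ like $B$, using only the primes and the intensity in $[1,y]$. The image of $|B_y|$ under $(m,n)\mapsto mn$ is at most $\bar N^2\varrho^2\le\Theta$. Put
$$f_{u,k}(m,n):=f(m,nu^k)-f(mu,nu^{k-1}),$$
$$K(u):=\sum_{k\ge1}B_{u-}(f_{u,k}),\qquad K'(u):=\sum_{k\ge2}B_{u-}(f_{u,k}).$$
As $y$ grows, $B_y(f)$ jumps by $K(p)$ at a prime $p$, and otherwise has derivative $-B_y(f_{y,1})\la(y)$. Hence
$$B_y(f)=f(1,1)+\int_1^yK\,d(\varpi-\la)+\int_1^yK'\,d\la.$$
Kunita's inequality for compensated Poisson integrals \cite[Theorem 4.4.23]{App}, together with $0\le\la\le\nu$, gives for $y'<y$
\begin{equation}\label{kunita}
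\mo{B_y(f)-B_{y'}(f)}\ll\Bigl\langle\Bigl(\int_{y'}^y|K|^2d\nu\Bigr)^{\frac12}\Bigr\rangle+\Bigl\langle\Bigl(\int_{y'}^y|K|^\ell d\nu\Bigr)^{\frac1\ell}\Bigr\rangle+\Bigl\langle\int_{y'}^y|K'|d\nu\Bigr\rangle.
\end{equation}
By Minkowski's inequality we may also replace $|K|$ and $|K'|$ here by $\mo K$ and $\mo{K'}$.

(a) Let $\Phi$ be the supremum of $\mo{B_y(f)}$ over all $y$ and all such $f$ supported in a fixed region $mn\le x$. It is finite by \eqref{Theta}. We have $\mo{K(u)}\ll\Phi u^{-\si}$ and $\mo{K'(u)}\ll\Phi u^{-2\si}$. So \eqref{kunita} gives $\mo{B_y(f)-f(1,1)}\ll\Phi x_0^{1/2-\si}$. For large $x_0$ this forces $\Phi\le2$, and (a) follows.

(b) Put $z:=x^{\theta/16}$ and $\Delta:=x^{\theta-1}$. For $0<v\le x$ let $\Phi(v)$ be the supremum of $\mo{B_y(f)}$ over $y\le z$ and all $|f|\le1$ supported in $v\le mn\le v+\Delta v$. If $\Delta v\le1$, then $\Phi(v)\ll x^\ve z$, by the first bound of \eqref{Theta} with $\nu$ restricted to $[1,z]$. Let $\Phi^*$ be the supremum of $\Phi(v)(\Delta v)^{-3/4}$ over $1/\Delta\le v\le x$. For such $v$,
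$$\mo{K(u)}\ll\Phi^*(\Delta v/u)^{3/4}+x^\ve z,\qquad\mo{K'(u)}\ll\Phi^*(\Delta v/u^2)^{3/4}+x^\ve z.$$
Now \eqref{kunita} gives $\Phi^*\ll\Phi^*x_0^{-1/4}+x^\ve z^2$. Hence $\Phi^*\ll x^\ve z^2$, and for the given $f$ we obtain $\mo{B_z(f)}\ll x^{7\theta/8+\ve}$.

For $u>z$ we use $|K(u)|\le2\sum_k(\bar N^2\varrho^2)(I/u^k)$. Each $I/u^k$ is covered by two out of $O(x)$ fixed intervals of length $(x/z)^\theta$ in $[0,3x/z]$. So \eqref{Theta} gives the first of the bounds
$$\Bigl\langle\sup_{u>z}|K(u)|\Bigr\rangle\ll\frac{x^{\theta+1/\ell+\ve}}{z^\theta},\quad\Bigl\langle\int_z^\infty|K|d\nu\Bigr\rangle\ll x^{\theta+\ve},\quad\Bigl\langle\int_z^\infty|K'|d\nu\Bigr\rangle\ll\frac{x^{\theta+\ve}}{z^\theta}.$$
The other two also follow from \eqref{Theta}, since the integrals are $\ll\Theta(I)$ and $\ll z^{-\theta}|I|\int_{[1,2x]}d\Theta(u)/u$, respectively. By \eqref{kunita} and Hölder's inequality,
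$$\mo{B(f)-B_z(f)}\ll x^{\theta+1/\ell+\ve}z^{-\theta/2}.$$
As $z^{\theta/2}\ge x^{7\gamma}$, this proves (b).
\end{proof}

\begin{lemma}\label{l:good}
There is an event $\Omega_0$ of probability at least $0.9$ on which, for all $x\ge1$ and all $j$,
\begin{gather}
|H(1,x]|\le x^\theta,\qquad|U(x)|\le x^{-\gamma},\qquad|E^{-1}[1,x]|\le x^{1-\eta/2},\label{G1}\\
\Bigl|\int_1^x\frac{d(\bar\varpi-\nu)(u)}u\Bigr|\le1,\qquad\bigl\|\bar P\cdot\bar\varpi|_{[X,X^C]}\bigr\|_\infty\le\frac{\sqrt c}L.\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $x\ge x_0$. The quantity $H(1,x]$ is the integral against $dE$ of a weight bounded by $1$ and supported in $[x-2x^\theta,x]$. Next, $U(x)=B(f)$ with $f(m,n)=1_{n>1}m^{-1}\varphi_n(x/m)$. On the support of this $f$ we have $mn\ge x/3$, $x-mn\gg x^\theta$ and $|f|\ll1/(x-mn)$. Cutting into windows, Lemma \ref{l:cancel} gives
$$\mo{H(1,x]}\ll x^{\theta-2\gamma},\qquad\mo{U(x)}\ll x^{-2\gamma}\log x,\qquad\mo{E^{-1}[1,x]}\ll x^\si.$$
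On $I=[x,x+x^{-2}]$ the oscillation of $U$ is $\ll x^{-2}\Theta[1,2x]$. For the other two functions the same bound holds with the extra term $\Theta(I)$, and $\mo{\Theta(I)}\ll x^\ve$ by \eqref{Theta} and \eqref{nu}. By Markov's inequality, \eqref{G1} fails somewhere in $I$ with probability $\ll x^{-9}$. Summing over a covering of $[x_0,\infty)$ gives $O(1/x_0)$.

By Doob's inequality, the first part of \eqref{G2} fails with probability $\ll\int u^{-2}d\nu\ll1/x_0$.

The density in the second part is $V(x)=\sum\bar P(x/p)/p$, summed over the candidates in $[X,X^C]$. Between two consecutive points $x=e^{wk}$ it is at most the sum of its values at those points, and only $O(L/w)$ such points matter. Each term of $V(x)$ is at most $X^{-\theta}$, and $\EE V(x)\ll c/L$ by \eqref{Pnorms}. The exponential formula for Poisson sums gives $\EE\exp(X^\theta V(x))\le\exp(2X^\theta\EE V(x))$. So $V(x)>\sqrt c/(2L)$ has probability at most $\exp(-\sqrt cX^\theta/(4L))$. The sum over all points and all $j$ is negligible.
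\end{proof}

\subsection{Verification of Axiom A}

\begin{lemma}\label{l:axiom}
On $\Omega_0$ the identity \eqref{target} holds, and $\G$ satisfies Axiom A with $A,\kappa,1/\kappa$ bounded in terms of $\theta$ and $x_0$.
\end{lemma}

\begin{proof}
With weight $x^{\gamma/2}$, both norms of $U$ are at most $1/2$. So $\la_0-\Pi=\log(\de_1-U)$ has density at most $x^{-\gamma/2}$ in absolute value. We prove by induction that
\begin{equation}\label{step}
|(\la_j-\la_{j-1}-P_j)(x)|\ll\frac{\sqrt c}{L_j}\,x^{-1/L_j}\,1_{x\ge X_j}.
\end{equation}
Since $L_{j+1}\ge2L_j$, the right sides sum to $O(\sqrt c/\log x)$. So the cases before $j$ imply $0\le\la_{j-1}\le\nu$. As $\la_\infty=\la_{j-1}$ below $X$, it follows that $\la-\la_{j-1}$ vanishes below $X$ and is at most $\nu$ in absolute value. Dropping the index $j$ from $P$ and $Q$, we have $\la_j-\la_{j-1}=\log(\de_1+W)$, where
$$W:=QE^{-1}e^{-\la_{j-1}}=Q\mu_X\cdot e^{\la-\la_{j-1}}\prod_{p\ge X}(\de_1-\de_p).$$

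\emph{The range $x\le X^C$.} Let $\Gamma$ be the restriction of $\bar\varpi+\nu$ to $[X,X^C]$. By \eqref{G2} and \eqref{Pnorms}, $\|\Gamma\|_1\ll1$ and $\|P\Gamma\|_\infty\ll\sqrt c/L$. On $[1,X^C]$ we have $W=Q\mu_X(\de_1+G)$ with $|G|\le\Gamma e^\Gamma$. Now \eqref{adm} gives $|(W-P)(x)|\ll\sqrt c/L$.

\emph{The range $x>X^C$.} By \eqref{G1}, $\int_IdE^{-1}(m)/m\ll(\inf I)^{-\eta/2}$ for every interval $I$. There are at most $qh$ spikes, and $\|\sum\de_n\alpha_n\|_1\ll L^2$ by \eqref{G2}. Hence
$$|(QE^{-1})(y)|\ll L^2q^2h\,(y/X^2)^{-\eta/2}\le y^{-\eta/4}\qquad(y\ge X^{C/2}).$$
Also $\int_1^x|d(QE^{-1})(y)|/y\ll\log^6x$, again by \eqref{G2}. Next, \eqref{base} and the induction hypothesis give
$$e^{-\la_{j-1}}=(\de_1-dx/x)\exp(\Pi_*+\Pi-\la_{j-1})=\de_1+\psi,\qquad|\psi(x)|\le Dx^{-\rho},$$
where $D,\rho>0$ depend only on the parameters chosen before $X_j$. Splitting the convolution at $y=\sqrt x$, we find
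$$|W(x)|\ll(1+D/\rho)x^{-\eta/8}+Dx^{-\rho/2}\log^6x.$$

Since $X_j$ is large, the two ranges together give $|(W-P)(x)|\ll\sqrt c\,L^{-1}x^{-2/L}1_{x\ge X}$, with a constant independent of $j$. With weight $x^{1/L}$ we therefore have, by \eqref{Pnorms},
$$\|W\|_1\ll\sqrt c,\qquad\|W-P\|_\infty+\|W^2\|_\infty\ll\sqrt c/L.$$
The series for $\log(\de_1+W)$ now yields \eqref{step}. Thus $0\le\la_\infty\le\nu$, and \eqref{target} holds.

The $Q_j$ have mass $0$ and are supported in disjoint intervals, so together they contribute at most $x^\theta$ to $\N(x)$. By \eqref{base}, $e^\Pi H=(\de_1+dx)H'$, where $H':=e^{-\Pi_*}H$ satisfies $H'[1,x]\ll_{x_0}x^\theta$. Hence
$$(e^\Pi H)[1,x]=H'[1,x]+x\int_1^xH'[1,v]\frac{dv}{v^2}=\kappa x+O_{x_0}(x^\theta),$$
where $\kappa=e^{-\|\Pi_*\|_1}\int_1^\infty H[1,v]v^{-2}dv=e^{-\|\Pi_*\|_1}(1+O(x_0^{\theta-1}))$.
\end{proof}

\subsection{Estimation of $|S_j|$}

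\begin{lemma}\label{l:large}
For each $j$, the probability that $\Omega_0$ holds and $|S_j|<q/2$ is at most $0.1$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $x_0$, but not on $c$ or $j$. The letter $l$ runs over the generalized integers composed of primes below $X$. Write $N_i\mu_X=\sum_lc_i(l)\de_l$. Then $c_i(1)=1$, $|c_i(l)|\le l^\ve$, and $c_i(l)=0$ for $1<l\le e^{\beta r_{i-1}}$.

To each level $y=e^t\le X^C$, $t=0,1,\dots$, we attach $O(t+1)$ \emph{tests}. A test consists of weights $a_l$ on $y/e<l\le y$ and a length $\Delta$, namely:
\begin{itemize}
\item $a_l=1$ and $\Delta=y^{\theta-1}$, if $y\le eJ^{\beta^2}$;
\item $a_l=|c_i(l)|$ and $\Delta\in\{e^{-r_{i-1}},e^{-r_i}\}$, for each $i\ge1$ with $y\ge e^{\beta r_{i-1}}$.
\end{itemize}
In every test $\max(1/J,y^{-1/\beta})\le\Delta\le1$.

Let $R(y,\Delta)$ be the largest number of $l\le y$ for which $b^{-1}\log l$ lies in one arc of length $\Delta$ of the circle $\mathbb R/q\mathbb Z$. Then $R(y,\Delta)^\ell$ is at most the number of $\ell$-tuples of such points which all lie within $\Delta$ of the first one. Below $X$ the density of $\nu$ is at most $L$. The real numbers in $[1,y]$ that are mapped into an arc of length $2\Delta$ have Lebesgue measure $\ll y\Delta/q$. So \eqref{mecke} and \eqref{rho}, for the candidates below $X$, give
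$$\EE R(y,\Delta)^\ell\ll y^{1+\ve}(1+Ly\Delta/q)^{\ell-1}.$$
Both $y\Delta\ge y^{\theta/3}$ and $q/L\ge X^\eta$ are at least $y^{7\gamma}$. Hence $\mo{R(y,\Delta)}\ll\Delta y^{1-6\gamma}$. By Markov's inequality, with probability at least $0.99$,
\begin{equation}\label{cond1}
R(y,\Delta)\ll\Delta y^{1-5\gamma}\qquad\text{for all tests}.
\end{equation}
On $\Omega_0$, Lemmas \ref{l:axiom} and \ref{l:mobius} give
\begin{equation}\label{cond2}
\sum_{l\le y}1\ll y\quad(y\ge1),\qquad\sum_{l\le y}|c_i(l)|\ll y/r_i\quad(y\ge e^{r_i}).
\end{equation}
Properties \eqref{cond1} and \eqref{cond2} involve only the primes below $X$. We fix primes with these properties and use the randomness of the $g_k$.

For each test, cover the circle by $O(q/\Delta)$ consecutive arcs $I$ of length $\Delta$. For each arc put
$$V_k:=\sum_la_l\,1_I\bigl(g_k/J+b^{-1}\log l\bigr).$$
Then $0\le V_k\ll\Delta y^{1-4\gamma}$ and $\sum_k\EE V_k\le2\Delta\sum_la_l\ll\Delta y$. Any $\ell$ of the $V_k$ are independent, so the $\ell$-th central moment of their sum is the same as for independent variables. By Rosenthal's inequality it is
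$$\ll\Bigl(\sum\EE V_k^2\Bigr)^{\ell/2}+\sum\EE V_k^\ell\ll(\Delta y^{1-2\gamma})^\ell.$$
Consequently the inequality
\begin{equation}\label{arc}
\sum_kV_k\le2\Delta\sum_la_l+D\Delta y^{1-\gamma}
\end{equation}
fails with probability $\ll D^{-\ell}y^{-10}$. Whenever it fails, delete all $g_k$ with $V_k>0$; there are $O(y)$ of them. The expected total number of deletions is $\ll qD^{-\ell}$. For a large constant $D$, the remaining set $S$ therefore has $|S|\ge q/2$ with probability at least $0.99$. With $k$ restricted to $g_k\in S$, \eqref{arc} holds for all tests and arcs. It remains to show that $S$ is admissible.

By \eqref{Qdef},
$$|Q_S[1,x]|\le2\sum_{n\le J^{\beta^2}}P_S\bigl[xn^{-1}\exp(-2bn^{\theta-1}),\,xn^{-1}\bigr].$$
Only $O(1)$ levels $y\asymp x/X$ occur. By \eqref{arc} for the first kind of test, $O(y^\theta)$ pairs of an integer $n$ and a spike contribute. So $|Q_S[1,x]|\ll cX^\theta y^\theta\ll cx^\theta$.

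Next,
$$Q_S\mu_X-P_S=-P_S\omega_{i_*}+\sum_{i=1}^{i_*}\sum_{l>1}c_i(l)\de_lP_S(\omega_{i-1}-\omega_i).$$
For $0\le i\le i_*$, the density $(P_S\omega_i)(x)$ is $\ll ce^{r_i}/L$ times the number of spikes within logarithmic distance $2be^{-r_i}$ of $x$. So the first term has density $\ll c/L$. By \eqref{arc} for the second kind of test and \eqref{cond2}, the double sum has density at $x$
$$\ll\frac cL\sum_{\text{levels }y\asymp x/X}\ \sum_{i:\,r_i\le\log y}\Bigl(\frac1{r_i}+y^{-\gamma}\Bigr)\ll\frac cL.$$
Since $c$ is small in terms of $x_0$, \eqref{adm} follows.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:lower}}

Below, $o(1)$ refers to $j\to\infty$. Suppose that $\Omega_0$ holds and that $S=S_j$ has $|S|\ge q/2$. We first locate zeros of a model for $1+\hat P$, and then transfer them to $\zeta$.

Put $\hat S(k):=\sum_{n\in S}e^{-2\pi ink/M}$. By Parseval's identity and \eqref{sidon},
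$$\sum_{k\bmod M}|\hat S(k)|^2=M|S|,\qquad\sum_{k\bmod M}|\hat S(k)|^4\le2\ell M|S|^2.$$
By Cauchy's inequality, $|\hat S(k)|^2\ge|S|/2$ for at least $M/(8\ell)$ residues $k$. Since $|\hat S(-k)|=|\hat S(k)|$, there are $\gg M$ integers $k$ with
\begin{equation}\label{goodk}
\frac M{100\ell}\le k\le\frac M2,\qquad\frac{\sqrt q}2\le|\hat S(k)|\le10\sqrt{\ell q}.
\end{equation}
For $s=2\pi ihk+s'$ with $|1-s'|\le2$, direct integration gives
$$\hat P(s)=\frac{cX^{1-s}}{qL}\int_0^1e^{wv(1-s)}dv\cdot\frac1h\sum_{m=0}^{h-1}e^{m(1-s')/h}\cdot\sum_{n\in S}e^{-2\pi ink/M}e^{wn(1-s')}.$$
Here $wn\le1/h$. Expand $e^{wn(1-s')}$ in a power series and apply Parseval's identity to each term. This shows that the largest deviation of the last sum from $\hat S(k)$ has mean square $\ll q/h^2$ over $k$. After discarding $o(M)$ values of $k$ from \eqref{goodk}, we thus have, for $|\Re s'-\si|\le\eta$ and $|\Im s'|\le1$,
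$$\hat P(s)=(1+o(1))A_kG(s')X^{\si-s'},\qquad G(s'):=\int_0^1e^{v(1-s')}dv.$$
Here $|G(s')|\ge1/2$. By the choice of $q$, and since $|\int_0^1e^{-2\pi ivk/M}dv|\ge2/\pi$, the constants $A_k$ satisfy $30\le|A_k|\ll1$.

For each such $k$ and each multiple $t$ of $20/L$ in $[0,1/2]$, the equation $A_kG(\si+it)X^{\si-s'}=-1$ has a solution with $2/L\le\Re s'-\si\ll1/L$ and $|\Im s'-t|\le\pi/L$. We obtain $\gg ML$ disjoint discs $|s-s_*|\le2/L$, on each of which
\begin{equation}\label{model}
\hat P(s)=-(1+o(1))X^{s_*-s}.
\end{equation}
They all lie in a deterministic set $\mathcal R$ of area $\ll M/L$. It is defined by $0\le\Re s-\si\le O(1/L)$ and $|\Im s-2\pi hk|\le1$ for some integer $k\in[M/(100\ell),M/2]$. In $\mathcal R$ we have $\Im s\asymp1/w$ and $\Im s\le T_j:=4/w$.

Now we take Mellin transforms in \eqref{target}, for $s\in\mathcal R$. The transform of $e^\Pi$ is $\frac s{s-1}\exp(-\hat\Pi_*(s))=1+o(1)$. For $i>j$, \eqref{adm} gives $\hat Q_i(s)\ll|s|X_i^{\theta-\si}$. For $i<j$ the density of $Q_i$ has variation bounded in terms of $X_i$. So the sum over $i<j$ of $\hat Q_i(s)$, or of its truncations, is $o(1)$. Finally, for $i\ge1$ we have $|s|be^{-r_i}\gg J^{1-1/\beta}$, so $\hat\omega_i(s)$ is smaller than any power of $1/X$. Hence
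\begin{equation}\label{zetaR}
\zeta(s)=(1+o(1))\hat H(s)+\hat P(s)\bigl(\hat N_1(s)+o(1)\bigr)+o(1).
\end{equation}

We claim that for each $s\in\mathcal R$ and large $j$,
\begin{equation}\label{small}
\EE\,1_{\Omega_0}\bigl(|\hat H(s)-1|^2+|\hat N_1(s)-1|^2\bigr)\ll x_0^{1-2\si}.
\end{equation}
Indeed, $\Sigma_y:=\int_{(1,y]}x^{-s}dH$ equals $\int f\,dE$ with $f(1)=0$ and $|f(n)|\le2n^{-\si}$. So $\mo{\Sigma_y}\ll x_0^{1/2-\si}$ by Lemma \ref{l:cancel}(a). Letting $y\to\infty$, Fatou's lemma gives the bound for $\hat H$.

Further, $\hat N_1(s)$ is an average, with deterministic weights, of the sums $\sum_{n\le y}n^{-s}$ with $y<X$. On $[1,X]$ the density of $e^\Pi-\de_1$ has variation $\ll L$, and $\int_{[1,X]}|dH|/x\ll L^4$ by \eqref{G2}. So \eqref{target} and partial integration give
$$\sum_{n\le y}n^{-s}=1+\Sigma_y+O(X^\eta L^5w)+o(1)=1+\Sigma_y+o(1).$$
This proves \eqref{small}.

Integrate \eqref{small} over $\mathcal R$. By Markov's inequality, on $\Omega_0$ minus an event of probability $0.1$,
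\begin{equation}\label{area}
\iint_{\mathcal R}\bigl(|\hat H-1|^2+|\hat N_1-1|^2\bigr)\ll x_0^{1-2\si}M/L.
\end{equation}
Call one of our discs bad if $|\hat H-1|$ or $|\hat N_1-1|$ exceeds $1/20$ somewhere on the circle $|s-s_*|=1/L$. By the mean value inequality, a bad disc contributes $\gg L^{-2}$ to \eqref{area}. Since $x_0$ is large, at most half of the discs are bad. On the circle belonging to any other disc, \eqref{model} and \eqref{zetaR} give
$$|\zeta(s)-(1-X^{s_*-s})|\le\frac{1+e}{20}+o(1)<3-e\le|1-X^{s_*-s}|.$$
By Rouché's theorem $\zeta$ has a zero inside this circle. Its real part exceeds $\si$, and its imaginary part is at most $T_j$.

By Lemmas \ref{l:good} and \ref{l:large}, for every large $j$ the event that $\Omega_0$ holds and $N(\si,T_j)\gg ML$ has probability at least $0.7$. Hence, with probability at least $0.7$, it occurs for infinitely many $j$. Fix such an outcome. By Lemma \ref{l:axiom} it satisfies Axiom A. With constants now depending also on $c$,
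$$T_j\asymp qX^{1-\theta}\asymp X^{1-\theta+2\eta}L^{-2},\qquad ML\asymp q^2L^2\asymp X^{4\eta}L^{-2}.$$
Since $a(\si)=4\eta/(1-\theta+2\eta)$ and $L\asymp\log T_j$, this means $ML\asymp T_j^{a(\si)}(\log T_j)^{2a(\si)-2}$. \qed

\section{Concluding remarks}

\subsection{Some consequences}

Theorem \ref{th:lower} shows that any smaller order of magnitude for $N(\si,T)$, at any fixed $\si\in(\frac{1+\theta}2,1)$, requires a hypothesis beyond Axiom A.

Broucke \cite[Section 3]{Br2} bounds the error term of the prime number theorem in terms of a zero-free region and a density estimate. A factor $\log^kT$ in the latter becomes a factor $\omega(x)^k$ in his result, where $\omega$ is Ingham's function of the zero-free region. Using Corollary \ref{cor} in place of Theorem \ref{th:B} removes the factor $\omega(x)^9$ from his estimate for general Beurling systems.

\subsection{Some further questions}

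Our examples treat one fixed $\si$ and a sparse sequence of heights. We have not proved that \eqref{main} is attained when $\si$ tends to $1$ as $T$ grows, or that one system can be extremal for all $\si$ at once. We do not claim that the factor $(2\si-1-\theta)^{-5}$ is optimal. Finally, the constant in Theorem \ref{th:upper} is effective, but unlike the one in \cite{Rev} it has not been computed.

\end{document}
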